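\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\KMW}{{\mathbf K}^{\mathrm{MW}}}
\newcommand{\KM}{{\mathbf K}^{\mathrm{M}}}
\newcommand{\CH}{{\mathrm{CH}}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[defi]{Notation}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{remark}
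\newtheorem{rema}[defi]{Remark}

\title{Smoothing Chow--Witt cycles on real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $2^{d+1}$, which Chow--Witt cycles of dimension
$d$ on a smooth projective real variety of dimension $n>2d$ are sums of
push-forwards of quadratic forms on smooth subvarieties. They are the cycles
whose real homology class is the image of the fundamental class of a manifold.
Up to a power of $2$, the same condition characterizes flat push-forwards of
Euler classes. Consequently, with $2$ inverted, the two theorems of Koll\'ar
and Voisin on Chow groups extend to Chow--Witt groups for $d\leq 6$, and both
fail for every $d\geq 7$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Borel and Haefliger \cite{BorelHaefliger} asked whether the class of a singular
subvariety can always be written as a combination of classes of smooth ones.
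For Chow groups of smooth projective varieties in characteristic zero,
Koll\'ar and Voisin \cite{KollarVoisin} proved that it can, as soon as the
dimension of the cycle is smaller than its codimension. They deduced this from
a structure theorem: every cycle is a flat push-forward of an intersection of
divisors.

We study both statements for the Chow--Witt groups of Barge, Morel and Fasel
\cite{BargeMorel,Fasel}. A cycle is now a finite collection of subvarieties,
each carrying a quadratic form over its function field, such that the residues
of these forms cancel. The simplest cycles consist of one smooth subvariety
with an unramified form, and we call sums of those \emph{smoothable}. The first
step of the classical argument, which is to resolve each component separately,
is no longer available. The form on one component may have residues which are
only cancelled by another component, and a form without residues may acquire
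some along an exceptional divisor. We show that this difficulty reflects an
actual obstruction, and we compute the obstruction away from the prime $2$.

\medskip
Earlier work deals with oriented theories. Hironaka \cite{Hironaka} smoothed
cycles of dimension at most $3$ below the middle dimension, and Kleiman
\cite{Kleiman} treated all dimensions in that range with rational coefficients.
Outside that range, there are counterexamples of Hartshorne, Rees and Thomas
\cite{HRT} and of Benoist \cite{Benoist}. The latter article also studies real
loci and their homology modulo $2$. Recently, Huang \cite{Huang} carried the
method of Koll\'ar and Voisin over to algebraic cobordism. We are not aware of
a previous treatment of the problem for Chow--Witt groups.

\medskip
Let $X$ be a smooth projective real variety of dimension $n$ and let $L$ be a
line bundle on $X$. Taking signatures gives a homomorphism
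$$\cl:\CW_d(X,L)\to H_d(X(\bbR),\bbZ(L))$$
to homology with twisted integral coefficients. A homology class is
\emph{representable} if it is the image of the fundamental class of a closed
smooth manifold. Our main result (Theorem \ref{smoothing_theo}) says that for
$2d<n$,
$$\alpha \text{ is smoothable}\ \Longrightarrow\
\cl(\alpha)\text{ is representable}\ \Longrightarrow\
2^{d+1}\alpha\text{ is smoothable}.$$
For any $d$, we also prove that $\cl(\alpha)$ is representable if and only if
$2^m\alpha$ is, for some $m$, a sum of flat push-forwards of Euler classes
weighted by unramified forms (Theorem \ref{euler_theo}).

It follows that both theorems of Koll\'ar and Voisin hold for Chow--Witt cycles
of dimension $d\leq 6$, up to powers of $2$ (Corollary \ref{small_coro}). This
bound on $d$ is optimal. For each odd prime $p$, each $d\geq 2p+1$ and each
$n>2d$, there is a cycle of order $p$ for which both fail (Theorem
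\ref{counter_theo}). In particular, no fixed finite set of primes can be
inverted to make either theorem true in all dimensions.

\medskip
The proof separates a multiple of a cycle into a hyperbolic part, handled by
\cite{KollarVoisin}, and a part coming from a high power of the fundamental
ideal. By a theorem of Jacobson \cite{Jacobson}, the second part is determined
by its real homology class. Following the method of Nash \cite{Nash}, we
realize a manifold representing this class as a union of real components of the
zero locus of a general section of a vector bundle. The other real components
of the zero locus cannot be controlled, but they do no harm: we push forward a
form whose signature vanishes on them. The topological facts on representable
classes, including the classes used in the counterexamples, are due to Thom
\cite{Thom} and to Conner and Floyd \cite{ConnerFloyd}.

Our answer is incomplete at the prime $2$. We bound the $2$-primary obstruction
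to smoothing by $2^{d+1}$, but we do not decide whether it vanishes.

\medskip
Section \ref{groups_sec} introduces the groups and their real classes. In
Section \ref{models_sec}, we construct algebraic models for maps of manifolds.
The two main theorems are proved in Section \ref{main_sec}, and Section
\ref{examples_sec} contains the low-dimensional case and the counterexamples.
The facts we need from bordism theory are gathered in an appendix.

\section{Chow--Witt groups and real classes} \label{groups_sec}

A \emph{variety} is a smooth projective $\bbR$-scheme of pure dimension, not
necessarily connected. A \emph{manifold} is a compact $C^\infty$ manifold
without boundary. If $L$ is a line bundle on a variety $X$, then $\bbZ(L)$
denotes the local system of orientations of the real line bundle $L(\bbR)$ on
$X(\bbR)$. Thus $\bbZ(\omega_X)$ is the orientation sheaf of $X(\bbR)$.

Let $\bI^j(L)$ be the $j$-th power of the fundamental ideal in the twisted
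Witt sheaf. The Milnor--Witt sheaf is the fibre product
$$\KMW_j(L)=\bI^j(L)\times_{\bI^j/\bI^{j+1}}\KM_j,$$
and we write its sections as pairs $(w,a)$.

\begin{nota}
Let $X$ be a variety of dimension $n$, let $0\leq d\leq n$ and put $c=n-d$. For
$t\geq 0$, we set
$$\CW_d(X,L)=H^c\big(X,\KMW_c(\omega_X\otimes L)\big),\qquad
A_d^t(X,L)=H^c\big(X,\bI^{c+t}(\omega_X\otimes L)\big).$$
\end{nota}

The elements of $\CW_n(X,L)$ are the unramified virtual quadratic forms on $X$
with values in $\omega_X\otimes L$. We use five homomorphisms, each induced by
the indicated morphism of sheaves:
\begin{align*}
\pi&:\CW_d(X,L)\to A^0_d(X,L), & (w,a)&\mapsto w,\\
\rk&:\CW_d(X,L)\to \CH_d(X), & (w,a)&\mapsto a,\\
\hyp&:\CH_d(X)\to\CW_d(X,L), & a&\mapsto (0,2a),\\
\mu&:A^t_d(X,L)\to A^{t+1}_d(X,L), & w&\mapsto 2w,\\
\iota&:A^t_d(X,L)\to\CW_d(X,L)\quad(t\geq 1), & w&\mapsto (w,0).
\end{align*}

\begin{lemm} \label{split_lemm}
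For $\alpha\in\CW_d(X,L)$ and $t\geq 1$, we have
$$2^t\alpha=\iota\,\mu^t\pi(\alpha)+2^{t-1}\hyp(\rk\alpha).$$
\end{lemm}
\begin{proof}
The identity $2^t(w,a)=(2^tw,0)+2^{t-1}(0,2a)$ holds on sheaves.
\end{proof}

A morphism of varieties $f:Y\to X$ induces push-forwards
$$f_*:\CW_d(Y,f^*L)\to\CW_d(X,L),\qquad f_*:A_d^t(Y,f^*L)\to A_d^t(X,L),$$
which respect composition \cite{Fasel}. The first is defined componentwise on a
fibre product of Gersten complexes. Push-forwards therefore commute with the
five maps above.

Let $E$ be a vector bundle of rank $r$ on a variety $Y$ of dimension $e\geq r$.
Push forward along the zero section, and then apply the inverse of the flat
pull-back along $E\to Y$. This is multiplication by the Euler class,
$$e_E:\CW_e(Y,\det E\otimes L)\to\CW_{e-r}(Y,L).$$
The same definition applies to the groups $A^t$, and on Chow groups it gives
multiplication by $c_r(E)$. These operators also commute with the five maps.

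\begin{defi}
An element of $\CW_d(X,L)$ is \emph{smoothable} if it is a sum of elements
$i_*(q)$, where $i:Y\to X$ is a closed immersion of a variety of dimension $d$
and $q\in\CW_d(Y,i^*L)$.

It is \emph{of Euler type} if it is a sum of elements $f_*e_E(q)$, where
$f:Y\to X$ is a morphism from a variety of dimension $e\geq d$, the bundle $E$
on $Y$ has rank $e-d$, and $q\in\CW_e(Y,\det E\otimes f^*L)$. It is
\emph{of flat Euler type} if all the morphisms $f$ can be chosen flat.
\end{defi}

Taking $E=0$ shows that smoothable classes are of Euler type. For Chow groups,
the results are as follows.

\begin{theo}[{\cite[Theorems 1.2 and 1.6]{KollarVoisin}}] \label{KV_theo}
Let $X$ be a geometrically connected variety of dimension $n$.
\begin{enumerate}
\item If $2d<n$, then $\CH_d(X)$ is generated by classes of smooth closed
subvarieties.
\item For every $d$, the group $\CH_d(X)$ is generated by classes
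$f_*(D_1\cdots D_r)$, where $f:Y\to X$ is a flat morphism of varieties and the
$D_i$ are divisors on $Y$.
\end{enumerate}
\end{theo}

The signature divided by $2^j$ induces a map from the cohomology of $\bI^j(L)$
to the singular cohomology of $X(\bbR)$ with coefficients in $\bbZ(L)$. By
Poincar\'e duality, we obtain homomorphisms
$$\cl:A_d^t(X,L)\to H_d(X(\bbR),\bbZ(L)).$$
For $\alpha\in\CW_d(X,L)$, we put $\cl(\alpha)=\cl(\pi\alpha)$. The
normalization gives
\begin{equation} \label{norm_eq}
\cl(\mu y)=\cl(y),\qquad \cl(\iota y)=2^t\cl(y)
\qquad\text{for } y\in A^t_d(X,L),
\end{equation}
where $t\geq 1$ in the second formula.

\begin{theo}[Jacobson; Hornbostel, Wendt, Xie and Zibrowius] \label{real_theo}
The maps $\cl$ have the following properties.
\begin{enumerate}
\item If $t>d$, then $\cl:A_d^t(X,L)\to H_d(X(\bbR),\bbZ(L))$ is bijective.
\item They commute with push-forwards along closed immersions.
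\item They transform $e_E$ into the cap product with the twisted Euler class of
$E(\bbR)$.
\end{enumerate}
\end{theo}
\begin{proof}
The condition $t>d$ means that the exponent $c+t$ exceeds $\dim X$. Point (1)
is therefore the comparison theorem of \cite[Section 8]{Jacobson}, in the
twisted form given in \cite{HWXZ}. It is proved in \cite{HWXZ} that the
cohomological maps commute with pull-backs and with Gysin maps of closed
immersions of smooth real schemes. This gives (2), and it gives (3) when
applied to the zero section and the projection of $E$.
\end{proof}

Other conventions for orientations may introduce signs in (2) and (3). These
play no role, since all our assertions concern membership in subgroups. For
general morphisms, the following weak compatibility is enough for us.

\begin{lemm} \label{push_lemm}
Let $f:Y\to X$ be a morphism of varieties and let $y\in A^t_d(Y,f^*L)$. Then
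$\cl(f_*y)-f_*\cl(y)$ is killed by a power of $2$.
\end{lemm}
\begin{proof}
By \eqref{norm_eq}, we may replace $y$ by $\mu^{d+1}y$ and assume that $t>d$.
We invert $2$ in all groups. Write $f=\rho\circ i$, where
$i:Y\to X\times\bbP^a$ is a closed immersion, $a$ is even and $\rho$ is the
projection. Let $\sigma$ be a constant section of $\rho$.

The space $\bbP^a(\bbR)$ has the $\bbZ[1/2]$-homology of a point, so $\sigma_*$
is bijective on homology with coefficients in $\bbZ(L)[1/2]$. By Theorem
\ref{real_theo} (1) and (2), it is bijective on $A^t_d[1/2]$ as well. Hence
$i_*y=\sigma_*x$ for some $x$. Applying $\rho_*$ gives $x=f_*y$. By Theorem
\ref{real_theo} (2) again, $i_*\cl(y)=\sigma_*\cl(x)$, and applying $\rho_*$ in
homology gives $f_*\cl(y)=\cl(x)$.
\end{proof}

\section{Algebraic models} \label{models_sec}

In this section, $X$ is a variety of dimension $n$. We first describe the
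position over $X$ of the zero locus of a general section. Point (1) below is
Whitney's dimension count, as used in \cite{KollarVoisin}. Point (2) adapts to
vector bundles an argument used by Kresch and Vistoli \cite{KreschVistoli} for
hypersurfaces.

\begin{lemm} \label{general_lemm}
Let $G$ be a variety of dimension $g$. On $T=X\times G$, let $E$ be a vector
bundle of rank $r$ and let $\cO(1)$ be a very ample line bundle. Assume that
$e=n+g-r\geq 0$. For all large $m$, the zero scheme $Y$ of a general section of
$E(m)$ is smooth of pure dimension $e$, or empty. Moreover,
\begin{enumerate}
\item if $2e<n$, then $Y\to X$ is a closed immersion;
\item if $e\geq n$, then $Y\to X$ is flat.
\end{enumerate}
\end{lemm}
\begin{proof}
We may work over $\bbC$. Put $V=H^0(T,E(m))$. For large $m$, the bundle $E(m)$
is globally generated and $V\to H^0(Z,E(m)|_Z)$ is surjective for every
subscheme $Z\subset T$ of length two. The first assertion is Bertini's theorem.

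(1) The subschemes of length two in the fibres of $T\to X$ form a family of
dimension at most $n+2g$. Containing a given one imposes $2r$ independent
conditions on the section, and
$$2r=2n+2g-2e>n+2g.$$
A general $Y$ thus contains none of them. The fibres of the proper morphism
$Y\to X$ then have length at most one, so it is a closed immersion.

(2) Here $r\leq g$. Choose $m_0$ such that $E(m_0)$ is globally generated.
Cover $T$ by finitely many open sets $U$, on each of which $E(m_0)$ has a basis
$u_1,\ldots,u_r$ consisting of global sections. Put $b=m-m_0$, and let $S$ be
the space of forms of degree $b$ in the homogeneous coordinates.

Fix such an open set $U$ and a point $x\in X(\bbC)$. Let $V_{x,U}\subset V$ be
the constructible set of sections whose zero scheme meets the fibre $U_x$ in
dimension greater than $g-r$. We bound its codimension using the linear
surjection
$$V\times S^r\to V,\qquad (s,h_1,\ldots,h_r)\mapsto s+\sum_i h_iu_i.$$
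On $U$, write $s=\sum_i s_iu_i$. If the image lies in $V_{x,U}$, then for some
$i$ the section $s_i+h_i$ vanishes identically on an irreducible component $W$
of
$$U_x\cap\{s_1+h_1=\cdots=s_{i-1}+h_{i-1}=0\}.$$
We have $\dim W\geq g-i+1\geq 1$, so the restriction of $S$ to $W$ has
dimension at least $b+1$. For fixed $s,h_1,\ldots,h_{i-1}$, the form $h_i$ is
therefore confined to a finite union of affine subspaces of codimension at
least $b+1$. It follows that $V_{x,U}$ has codimension at least $b+1$ in $V$.

As $x$ moves in a variety of dimension $n$, a general section avoids all the
sets $V_{x,U}$ once $b\geq n$. The nonempty fibres of $Y\to X$ then have
dimension $g-r=e-n$. Since $Y$ and $X$ are smooth, the morphism is flat.
\end{proof}

We combine this with Nash's use of Grassmannians to make a normal bundle
algebraic \cite{Nash}. The auxiliary variety $B$ will serve to carry a vector
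bundle along.

\begin{prop} \label{model_prop}
Let $B$ be a variety, let $N$ be a manifold of dimension $e$ and let
$\varphi:N\to X(\bbR)\times B(\bbR)$ be continuous. There exist a variety $Y$
of dimension $e$, a morphism $(f,f'):Y\to X\times B$ and a diffeomorphism of
$N$ onto a union of connected components of $Y(\bbR)$ such that
\begin{enumerate}
\item the restriction of $(f,f')$ to $N$ is homotopic to $\varphi$;
\item $f$ is a closed immersion if $2e<n$, and $f$ is flat if $e\geq n$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\varphi$ is smooth. Together with an embedding of $N$ in
some $\bbP^a(\bbR)$, it defines an embedding of $N$ in
$(X\times B\times\bbP^a)(\bbR)$. Let $\nu$ be its normal bundle. Choose a
Grassmannian $\Gr$, with universal quotient bundle $Q$, and a smooth map
$\gamma:N\to\Gr(\bbR)$ such that $\gamma^*Q(\bbR)\cong\nu$. Put
$$G=B\times\bbP^a\times\Gr,\qquad T=X\times G,$$
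and let $E$ be the pull-back to $T$ of $Q\oplus T_{\Gr}$.

Adding $\gamma$ as a last coordinate embeds $N$ in $T(\bbR)$, with normal
bundle
$$\nu\oplus\gamma^*T_{\Gr}(\bbR)\cong E(\bbR)|_N.$$
There are therefore a compact tubular neighbourhood $D$ of $N$ and a $C^\infty$
section $\sigma$ of $E(\bbR)$ over $T(\bbR)$ whose zero set in $D$ is $N$, and
which is transverse to the zero section along $N$. Any section close enough to
$\sigma$ in the $C^1$ topology has no zero on $\partial D$, and its zero set in
$D$ is a submanifold isotopic to $N$.

Embed $T$ in a projective space, and let $\theta$ be the sum of the squares of
the homogeneous coordinates. The spaces
$$V_m=\theta^{-m}H^0(T,E(2m))$$
form an increasing sequence. Their union is the space of sections of $E$ on the
affine open set $\{\theta\neq 0\}$, which contains $T(\bbR)$. The bundle $E$ is
globally generated, so $\sigma$ is a combination of algebraic sections with
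$C^\infty$ coefficients. By the Weierstrass theorem, $\sigma$ is then a $C^1$
limit of elements of $\bigcup_m V_m$.

Hence, for all large $m$, the elements of $V_m$ close enough to $\sigma$ form a
nonempty open set for the Euclidean topology. Such a set is Zariski dense in
$V_m\otimes\bbC$, so it contains a section satisfying the conclusions of Lemma
\ref{general_lemm}. Let $Y\subset T$ be the zero scheme of the corresponding
section of $E(2m)$. The set $Y(\bbR)\cap D$ is open and closed in $Y(\bbR)$,
and it is isotopic to $N$ in $T(\bbR)$. The projection $Y\to X\times B$ thus
has the required properties.
\end{proof}

\section{Smoothing and flat push-forwards} \label{main_sec}

Let $X$ be a geometrically connected variety of dimension $n$, and let $L$ be a
line bundle on $X$. Representable classes with twisted coefficients are defined
in Definition \ref{rep_defi}. We begin with the necessary condition, which is
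common to both theorems.

\begin{prop} \label{necessary_prop}
Let $\alpha\in\CW_d(X,L)$. If $2^m\alpha$ is of Euler type for some $m\geq 0$,
then $\cl(\alpha)$ is representable.
\end{prop}
\begin{proof}
By Lemma \ref{rep_lemm} (3), we may assume that $\alpha=f_*e_E(q)$, with
$f:Y\to X$ and $\dim Y=e$. The class $\cl(q)$ has top degree on the manifold
$Y(\bbR)$, so it is representable by Lemma \ref{rep_lemm} (1). By Theorem
\ref{real_theo} (3) and Lemma \ref{rep_lemm} (2), so is $f_*\cl(e_E(q))$. By
Lemma \ref{push_lemm}, this class and $\cl(\alpha)$ become equal after
multiplication by a power of $2$. We conclude by Lemma \ref{rep_lemm} (3).
\end{proof}

\begin{theo}[Smoothing] \label{smoothing_theo}
Assume that $2d<n$. For $\alpha\in\CW_d(X,L)$, the following conditions are
equivalent.
\begin{enumerate}
\item The class $\cl(\alpha)\in H_d(X(\bbR),\bbZ(L))$ is representable.
\item The class $2^{d+1}\alpha$ is smoothable.
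\item The class $2^m\alpha$ is smoothable for some $m\geq 0$.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Proposition
\ref{necessary_prop}.

Assume (1), and write $\cl(\alpha)=\varphi_*[N]$. Here $N$ is a manifold of
dimension $d$ whose orientation sheaf is identified with $\varphi^*\bbZ(L)$.
Proposition \ref{model_prop}, with $B=\Spec\bbR$, gives a closed immersion
$i:Y\to X$ of a variety of dimension $d$ such that $N$ is a union of components
of $Y(\bbR)$ and $i|_N$ is homotopic to $\varphi$. Transporting the
identification of local systems along the homotopy, we obtain a class
$$[N]\in H_d(Y(\bbR),\bbZ(i^*L)).$$
It is zero on the other components of $Y(\bbR)$, and $i_*[N]=\cl(\alpha)$.

By Theorem \ref{real_theo} (1) applied to $Y$, there is an element
$q\in A^{d+1}_d(Y,i^*L)$ with $\cl(q)=[N]$. Theorem \ref{real_theo} (2) and
\eqref{norm_eq} give
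$$\cl(i_*q)=\cl(\alpha)=\cl(\mu^{d+1}\pi\alpha).$$
By Theorem \ref{real_theo} (1) applied to $X$, we deduce that
$i_*q=\mu^{d+1}\pi\alpha$.

By Theorem \ref{KV_theo} (1), we can write $\rk\alpha=\sum_j n_j\,i_{j*}[Y_j]$,
where the $i_j:Y_j\to X$ are smooth closed subvarieties of dimension $d$. Lemma
\ref{split_lemm} now yields
$$2^{d+1}\alpha=i_*(\iota q)+2^d\sum_j n_j\, i_{j*}\big(\hyp[Y_j]\big),$$
which proves (2).
\end{proof}

\begin{theo}[Flat push-forwards] \label{euler_theo}
Let $0\leq d\leq n$. For $\alpha\in\CW_d(X,L)$, the following conditions are
equivalent.
\begin{enumerate}
\item The class $\cl(\alpha)$ is representable.
\item The class $2^m\alpha$ is of flat Euler type for some $m\geq 0$.
\item The class $2^m\alpha$ is of Euler type for some $m\geq 0$.
\end{enumerate}
\end{theo}
\begin{proof}
In view of Proposition \ref{necessary_prop}, we only have to show that (1)
implies (2). Write $\cl(\alpha)=\varphi_*[N]$ as before. Choose $k\geq 0$ such
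that $e=d+2k$ equals $n$ or $n+1$.

On $(S^2)^k$, let $\xi$ be the external direct sum of $k$ Hopf bundles. It is a
real bundle of rank $2k$, which we orient so that its Euler number is $1$. It
is the pull-back of the universal quotient bundle along a map
$\psi:(S^2)^k\to B(\bbR)$, for some Grassmannian $B$. We apply Proposition
\ref{model_prop} to
$$\varphi\times\psi:N'=N\times(S^2)^k\to X(\bbR)\times B(\bbR).$$
This gives a flat morphism $f:Y\to X$ with $\dim Y=e$, such that $N'$ is a
union of components of $Y(\bbR)$. It also gives a vector bundle $E$ on $Y$,
pulled back from $B$, whose restriction to $N'$ is isomorphic to the pull-back
of $\xi$. The orientations of $(S^2)^k$ and $\xi$, together with the given
identification on $N$, define a class
$$[N']\in H_e\big(Y(\bbR),\bbZ(\det E\otimes f^*L)\big).$$
Its cap product with the Euler class of $E(\bbR)$ is the class of
$N\times\{\mathrm{pt}\}$, which $f_*$ sends to $\cl(\alpha)$.

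Put $t=n+2$, so that $t>e$. By Theorem \ref{real_theo} (1), there is an element
$q\in A^t_e(Y,\det E\otimes f^*L)$ with $\cl(q)=[N']$. By Theorem
\ref{real_theo} (3) and Lemma \ref{push_lemm}, there is an integer $a\geq 0$
such that $2^a\cl(f_*e_E(q))=2^a\cl(\alpha)$. Since $t>d$, Theorem
\ref{real_theo} (1) gives
$$2^af_*e_E(q)=2^a\mu^t\pi\alpha.$$
By Lemma \ref{split_lemm}, we obtain
$$2^{a+t}\alpha=2^af_*e_E(\iota q)+2^{a+t-1}\hyp(\rk\alpha).$$

The first term is of flat Euler type. By Theorem \ref{KV_theo} (2), the second
is a combination of classes $\hyp(h_*(D_1\cdots D_r))$ with $h:P\to X$ flat.
With $F=\cO(D_1)\oplus\cdots\oplus\cO(D_r)$, we have
$$\hyp\big(h_*(D_1\cdots D_r)\big)=h_*e_F\big(\hyp[P]\big),$$
so the second term is of flat Euler type too.
\end{proof}

\begin{coro} \label{quotient_coro}
Assume that $2d<n$. Let $S_d\subset\CW_d(X,L)$ be the subgroup of smoothable
classes, and let $R_d\subset H_d(X(\bbR),\bbZ(L))$ be the subgroup of
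representable classes. Then $\cl$ induces a surjection
$$\CW_d(X,L)/S_d\longrightarrow H_d(X(\bbR),\bbZ(L))/R_d.$$
Its target is finite of odd order, and its kernel is killed by $2^{d+1}$.
\end{coro}
\begin{proof}
Theorem \ref{smoothing_theo} shows that the map is well defined and gives the
bound on its kernel. The target is finitely generated, hence finite of odd
order by Lemma \ref{rep_lemm} (3). By \eqref{norm_eq} and Theorem
\ref{real_theo} (1), the image of $\cl$ contains
$2^{d+1}H_d(X(\bbR),\bbZ(L))$. The map is therefore surjective.
\end{proof}

\begin{rema}
Over a field $k$ of characteristic zero in which $-1$ is a sum of squares,
there is no obstruction away from $2$. Indeed, the Witt ring of $k$ is killed
by some $2^t$, so the first term in Lemma \ref{split_lemm} vanishes, and the
theorems of Koll\'ar and Voisin over $k$ apply directly to $2^t\alpha$.
\end{rema}

\section{Examples} \label{examples_sec}

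\subsection{Cycles of small dimension}

\begin{coro} \label{small_coro}
Let $X$ be a geometrically connected variety of dimension $n$, and let
$\alpha\in\CW_d(X,L)$ with $d\leq 6$. Then $2^m\alpha$ is of flat Euler type
for some $m$. If moreover $2d<n$, then $2^{d+1}\alpha$ is smoothable.
\end{coro}
\begin{proof}
The class $\cl(\alpha)$ is representable by Lemma \ref{rep_lemm} (4), so
Theorems \ref{euler_theo} and \ref{smoothing_theo} apply.
\end{proof}

\subsection{Cycles which cannot be smoothed}

We now transport Thom's examples to Chow--Witt groups. The case $p=3$ covers
every dimension $d\geq 7$.

\begin{theo} \label{counter_theo}
Let $p$ be an odd prime, let $d\geq 2p+1$ and let $n>2d$. There exist a
geometrically connected variety $X$ of dimension $n$ and a class
$\alpha\in\CW_d(X,\cO_X)$ of order $p$, with $\rk\alpha=0$, such that no nonzero
multiple of $\alpha$ is of Euler type. In particular, $\alpha$ is neither
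smoothable nor of flat Euler type, even after inverting all primes other than
$p$.
\end{theo}
\begin{proof}
Let $\Lambda$ be a lens space of dimension $2p+1$ with fundamental group
$\bbZ/p$. Its cohomology ring with coefficients in $\bbF_p$ is the tensor
product of an exterior algebra on a class $x$ of degree $1$ and of
$\bbF_p[y]/(y^{p+1})$, where $y=\beta x$ is the Bockstein of $x$. The first
reduced power satisfies $P^1x=0$ and $P^1y=y^p$. On $\Lambda\times\Lambda$, we
therefore have
$$P^1\beta(x_1x_2)=y_1^px_2-x_1y_2^p,\qquad
\beta P^1\beta(x_1x_2)=y_1^py_2-y_1y_2^p\neq 0.$$
Choose a class in $H_{2p+2}(\Lambda\times\Lambda,\bbF_p)$ on which the last
class does not vanish, and let $z_0\in H_{2p+1}(\Lambda\times\Lambda,\bbZ)$ be
its integral Bockstein. Then $pz_0=0$ and
$\langle P^1\beta(x_1x_2),z_0\rangle\neq 0$.

Let $\Theta=(S^1)^{d-2p-1}$, and let $\tau$ be its top cohomology class modulo
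$p$. We have $\beta\tau=0$ and $P^1\tau=0$. Since $n>2d\geq d+2p+1$, the
product
$$M=\Lambda\times\Lambda\times\Theta\times S^{n-d-2p-1}$$
is a connected manifold of dimension $n$. The classes $u=x_1x_2\tau$ and
$z=z_0\times[\Theta]\times[\mathrm{pt}]\in H_d(M,\bbZ)$ satisfy
$$pz=0,\qquad \langle P^1\beta u,z\rangle\neq 0.$$

Apply Proposition \ref{model_prop} to the map from $M$ to a point. We obtain a
variety of dimension $n$ having $M$ as a real component. Let $X$ be its
connected component containing $M$. It has a real point, so it is geometrically
connected. We extend $u$ and $z$ by zero to $X(\bbR)$.

By Theorem \ref{real_theo} (1), there is a unique $q\in A^{d+1}_d(X,\cO_X)$
with $\cl(q)=z$, and $pq=0$. Put $\alpha=\iota q$. Then $p\alpha=0$ and
$\rk\alpha=0$, while $\cl(\alpha)=2^{d+1}z$ by \eqref{norm_eq}. If $m$ is prime
to $p$, then $\langle P^1\beta u,\cl(m\alpha)\rangle\neq 0$. By Lemma
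\ref{thom_lemm}, the class $\cl(m\alpha)$ is not representable. By Proposition
\ref{necessary_prop}, $m\alpha$ is not of Euler type.
\end{proof}

\begin{rema}
The manifold $M$ is orientable, so $\bbZ(\omega_X)$ is trivial on it. The same
proof therefore gives such a class for $L=\omega_X^{-1}$, that is, in the
untwisted group $H^{n-d}(X,\KMW_{n-d})$.
\end{rema}

\appendix

\section{Representable homology classes}

The material in this appendix is classical. We spell it out because we need
twisted coefficients. Let $M$ be a manifold, let $\ell$ be a real line bundle
on $M$ and let $\bbZ(\ell)$ be its local system of orientations.

\begin{defi} \label{rep_defi}
A class $z\in H_d(M,\bbZ(\ell))$ is \emph{representable} if there are a
manifold $N$ of dimension $d$, a continuous map $\varphi:N\to M$ and an
isomorphism between the orientation sheaf of $N$ and $\varphi^*\bbZ(\ell)$ such
that $z=\varphi_*[N]$.
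\end{defi}

Representable classes form a subgroup: one takes disjoint unions, and one
changes the sign of the isomorphism. We use two results on the untwisted
integral homology of a finite complex. Every class of degree at most $6$ is the
image of the fundamental class of an oriented manifold (\cite{Thom}; see also
\cite[Chapter IV, \S 7]{Rudyak}). In any degree, every class has an odd
multiple with this property \cite[\S 15]{ConnerFloyd}.

\begin{lemm} \label{rep_lemm}
Representable classes have the following properties.
\begin{enumerate}
\item Every class of degree $\dim M$ is representable.
\item Representability is preserved by push-forwards, and by cap products with
twisted Euler classes of real vector bundles.
\item Every class has a representable odd multiple. In particular, if $2^mz$ is
representable, then so is $z$.
\item Every class of degree at most $6$ is representable.
\end{enumerate}
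\end{lemm}
\begin{proof}
(1) Such a class is an integral combination of the fundamental classes of the
components on which $\bbZ(\ell)$ is isomorphic to the orientation sheaf.

(2) For push-forwards, compose the maps. The cap product of $\varphi_*[N]$ with
the Euler class of $\xi$ is represented by the zero set of a section of
$\varphi^*\xi$ transverse to the zero section.

(3) Let $K$ be the Thom space of $\ell$. The Thom isomorphism identifies
$H_d(M,\bbZ(\ell))$ with $H_{d+1}(K,\bbZ)$. Represent an odd multiple of the
class by a map $W\to K$ from an oriented manifold, and make this map transverse
to $M$. The inverse image $N$ of $M$ has the pull-back of $\ell$ as its normal
bundle in $W$. Its orientation sheaf is therefore the pull-back of
$\bbZ(\ell)$, and $N$ represents the same odd multiple of $z$. The second
assertion follows because representable classes form a subgroup.

(4) Let $\widetilde M\to M$ be the double cover on which $\bbZ(\ell)$ becomes
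trivial. The transfer of $z$ lies in $H_d(\widetilde M,\bbZ)$, so it is
representable. Its image in $M$ is $2z$, and we apply (3).
\end{proof}

\begin{lemm}[Thom \cite{Thom}] \label{thom_lemm}
Let $p$ be an odd prime. If $z\in H_d(M,\bbZ)$ is representable, then
$\langle P^1\beta u,z\rangle=0$ for every $u\in H^{d-2p+1}(M,\bbF_p)$.
\end{lemm}
\begin{proof}
By naturality, we may assume that $M$ is oriented of dimension $d$ and that
$z=[M]$. By Wu's formula (see \cite[\S 19]{MilnorStasheff}), there is an
integral polynomial $w$ in the Pontryagin classes of $M$ such that
$\langle P^1v,[M]\rangle=\langle wv,[M]\rangle$ for all
$v\in H^{d-2p+2}(M,\bbF_p)$. Since $w$ is integral, $w\,\beta u=\beta(wu)$. A
Bockstein vanishes on the integral class $[M]$, which proves the lemma.
\end{proof}

\end{document}
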